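\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\Irrm}{\mathsf{Irr}}
\newcommand{\AIrr}{\mathsf{AIrr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\T}{\mathfrak T}
\newcommand{\p}{\varphi}
\newcommand{\inv}{^{-1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Case}{Case}
\numberwithin{equation}{section}

\title{Quivers of finite monoids over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
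\keywords{quivers, monoid algebras, modular representations, full transformation monoid}
\subjclass[2020]{20M25, 20M30, 16G10, 05E10}

\begin{document}

\begin{abstract}
The quiver of an arbitrary finite monoid, over a splitting field of any characteristic, is obtained by decomposing explicit modules for products of two maximal subgroups. This extends the theorem of Margolis and Steinberg on rectangular monoids in good characteristic. In particular, it covers all monoids with basic algebras in positive characteristic.

We also determine the quiver of the full transformation monoid of degree $n$ over every field, in terms of representations of symmetric groups. In characteristic zero or greater than $n$, the answer is a rule on Young diagrams.
\end{abstract}
\maketitle

\section{Introduction}

By the work of Clifford, Munn and Ponizovsky, the simple modules of a finite monoid are parameterized by the simple modules of its maximal subgroups. Monoid algebras are seldom semisimple, so the next problem is to find the extensions between simple modules, that is, the quiver. Every finite group is a monoid, and therefore a general solution has to take the representation theory of groups as given.

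Solutions have been found one class at a time. Saliola treated left regular bands~\cite{Saliola}, and Denton, Hivert, Schilling and Thi\'ery treated $\mathscr J$-trivial monoids~\cite{DHST}. Margolis and Steinberg~\cite{MS} unified these results by considering rectangular monoids, in which each conjugacy class of idempotents is closed under multiplication. To a pair of maximal subgroups $G_X,G_Y$ they attach a $G_Y\times G_X$-module $V_{X,Y}$. Their main theorem says that, over a splitting field of good characteristic, the arrows from $U\in\Irr(G_X)$ to $V\in\Irr(G_Y)$ are counted by the multiplicity of $V\otimes_kU^*$ in $V_{X,Y}$. Here the characteristic is \emph{good} if it divides the order of no maximal subgroup. For rectangular monoids their arguments also give a reduction to groups in bad characteristic. They later handled monoids whose idempotents generate an $\mathscr R$-trivial monoid, in good characteristic~\cite{MSER}. For regular monoids there are general reductions in~\cite{Putcha2,rrbg}. Topological methods give all the Ext spaces between simple modules for left regular bands~\cite{MSS} and, in good characteristic, for left regular bands of groups~\cite{TopII}. For an arbitrary monoid, these methods apply when one of the two modules is inflated from the group completion~\cite{TopI}.

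Our main result, Theorem~\ref{main}, shows that the conclusion of the theorem of~\cite{MS} holds for every finite monoid and in every characteristic. The module $V_{X,Y}$ is a subquotient of the permutation module on the almost irreducible morphisms of~\cite{MS}, cut out by the null spaces of two sandwich matrices. An example shows that these null spaces cannot be avoided. Instead of derivations, we use a presentation of all the simple modules attached to a maximal subgroup by a single bimodule, together with the classical formula $\Tor_1^A(A/I,A/J)\cong (I\cap J)/IJ$. The proof is short and does not require a splitting field.

The best known monoid outside the classes above is the full transformation monoid $\T_n$. Putcha described its simple modules over $\mathbb C$, and found enough of the quiver to determine the blocks and to prove that the representation type is infinite for $n\geq5$~\cite{Putcha1,Putcha2}. Ringel gave a quiver presentation of $\mathbb C\T_4$~\cite{Ringel}. Steinberg computed the global dimension of $\mathbb C\T_n$, and recorded the computation of its quiver as an open question~\cite{gldim}. Stein solved the analogous problem for partial transformations and their wreath products with groups~\cite{Stein,Stein2}. Modules for $\T_n$ can also be viewed as functors on finite sets. In this language the simple and projective objects were studied by Wiltshire-Gordon~\cite{WG} and Powell~\cite{PowellFA}, and Li has recently classified the simple objects over any field~\cite{Li}.

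We answer the question over every field in Theorem~\ref{Tnquiver}. No arrow lowers the rank by more than two, and the arrows lowering it by exactly two form a single family, which is different in characteristic $2$. In good characteristic the answer is the rule of Corollary~\ref{Tngood}. In bad characteristic, two parts of the answer are left as computations with symmetric groups. Something of this kind is inevitable, because the quiver of $k\Sy_n$ is a full subquiver of that of $k\T_n$.

Sections~\ref{background} and~\ref{simples} contain background and the presentation of the simple modules. Section~\ref{special} states the results for particular classes of monoids and gives examples. Section~\ref{general} proves the main theorem, and Section~\ref{transformations} is devoted to $\T_n$.

\section{Finite dimensional algebras and finite monoids}\label{background}

Let $k$ be any field. Algebras and modules are finite dimensional over $k$, and modules are left modules unless we say otherwise. We write $D=\Hom_k(-,k)$.

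\subsection{Quivers and Tor}
If the algebra $A$ is split over $k$, its \emph{quiver} $Q(A)$ has the isomorphism classes of simple modules as vertices, and $\dim\Ext^1_A(S,T)$ arrows from $S$ to $T$. The algebra is \emph{split basic} if all its simple modules have dimension one. For any algebra $A$ and any modules $S,T$, there is a natural isomorphism
\begin{equation}\label{duality}
\Ext^1_A(S,T)\cong D\Tor_1^A(DT,S);
\end{equation}
see~\cite[Chapter~VI]{CE}. We need a slight variant of the classical formula for $\Tor_1$.

\begin{Lemma}\label{tor}
Let $e,f\in A$ be idempotents, let $K\subseteq Ae$ be a left ideal and let $K'\subseteq fA$ be a right ideal. Then
\[\Tor_1^A(fA/K',Ae/K)\cong (K'\cap K)/K'K.\]
The isomorphism commutes with left multiplication by elements of $fAf$ preserving $K'$, and with right multiplication by elements of $eAe$ preserving $K$.
\end{Lemma}
\begin{proof}
Since $fA$ is projective, the left hand side is the kernel of the map $K'\otimes_A(Ae/K)\to fA\otimes_A(Ae/K)$. Multiplication identifies this with the natural map $K'e/K'K\to fAe/fK$, compatibly with the stated actions. Its kernel is $(K'e\cap fK)/K'K$. Finally, $K'e=K'\cap fAe$ and $fK=K\cap fAe$, while $K'\cap K\subseteq fAe$.
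\end{proof}

\subsection{Irreducible morphisms}
Let $M$ be a finite monoid. The facts recalled here can be found in~\cite[Chapter~1]{book}. Let $\mathscr U(M)$ be the set of principal ideals generated by an idempotent, ordered by inclusion. For each $X\in\mathscr U(M)$, fix an idempotent $e_X$ with $X=Me_XM$ and put
\[L_X=\{m\in M\mid Mm=Me_X\},\qquad R_X=\{m\in M\mid mM=e_XM\}.\]
The \emph{maximal subgroup} $G_X$ is the group of units of $e_XMe_X$. Its complement in $e_XMe_X$ is an ideal of $e_XMe_X$, and $L_X\cap e_XM=G_X=R_X\cap Me_X$. The group $G_X$ acts freely on the right of $L_X$ and on the left of $R_X$. The sets
\[I_X=Me_X\setminus L_X,\qquad I'_X=e_XM\setminus R_X\]
are a left and a right ideal of $M$, respectively. They may be empty.

Let $X,Y\in\mathscr U(M)$. The set $e_YMe_X$ can meet $L_X$ only if $X\leq Y$, and can meet $R_Y$ only if $Y\leq X$. Note also that $I'_YI_X\subseteq I'_Y\cap I_X\subseteq e_YMe_X$. Put
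\[\AIrr(X,Y)=e_YMe_X\setminus I'_YI_X,\qquad \Irrm(X,Y)=(I'_Y\cap I_X)\setminus I'_YI_X.\]
In the terminology of~\cite{MS}, these are the almost irreducible and the irreducible morphisms from $e_X$ to $e_Y$ in the Karoubi envelope of $M$. Both sets are invariant under $G_Y$ on the left and $G_X$ on the right. For $a\in k[e_YMe_X]$, let $[a]\in k\AIrr(X,Y)$ be the result of deleting the terms in $I'_YI_X$. We regard a $kG_Y$-$kG_X$-bimodule as a $G_Y\times G_X$-module by $(g,h)a=gah\inv$.

\section{The irreducible representations of a finite monoid}\label{simples}

Let $X\in\mathscr U(M)$. For a $kG_X$-module $U$, put
\[\Delta(U)=(kMe_X/kI_X)\otimes_{kG_X}U,\qquad U^\sharp=\Delta(U)/\{v\in\Delta(U)\mid e_XMv=0\}.\]
Both constructions are additive functors of $U$. The first is exact, because $kMe_X/kI_X$ has basis $L_X$ and so is free over $kG_X$. We use the theorem of Clifford, Munn and Ponizovsky in the following form; see~\cite{GMS} or~\cite[Chapter~5]{book}.

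\begin{Thm}\label{CMP}
The assignment $U\mapsto U^\sharp$ is a bijection from $\coprod_{X\in\mathscr U(M)}\Irr(G_X)$ to the set of isomorphism classes of simple $kM$-modules. For $U\in\Irr(G_X)$, one has $U^\sharp=\Delta(U)/\rad\Delta(U)$. It is the unique simple module $S$ such that $e_XS$ is annihilated by $e_XMe_X\setminus G_X$ and is isomorphic to $U$ over $G_X$.
\end{Thm}

The same holds for right modules, and the last assertion gives $D(U^\sharp)\cong(DU)^\sharp$ for simple $U$.

Put $J_X=\rad(kG_X)$ and $\Gamma_X=kG_X/J_X$. Let $\rho_X\colon k[e_XMe_X]\to\Gamma_X$ be the homomorphism that extends the projection of $kG_X$ and kills $e_XMe_X\setminus G_X$. Define subspaces of $kM$ by
\begin{align*}
N_X&=\{a\in kL_X\mid \rho_X(ra)=0\text{ for all }r\in R_X\},& K_X&=kI_X\oplus N_X,\\
N'_X&=\{b\in kR_X\mid \rho_X(b\ell)=0\text{ for all }\ell\in L_X\},& K'_X&=kI'_X\oplus N'_X.
\end{align*}
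Choose representatives $r_i$ of the $G_X$-orbits on $R_X$, and $\ell_j$ of those on $L_X$. The \emph{sandwich matrix} of $X$ has $(i,j)$-entry $r_i\ell_j$ if this product lies in $G_X$, and $0$ otherwise. Thus $N_X$ and $N'_X$ consist of the column and row vectors over $kG_X$ that this matrix annihilates modulo $J_X$. In good characteristic they are simply its two null spaces.

\begin{Prop}\label{presentation}
The space $K_X$ is a left ideal, and $S_X=kMe_X/K_X$ is a $kM$-$\Gamma_X$-bimodule with $S_X\otimes_{\Gamma_X}U\cong U^\sharp$ for all $U\in\Irr(G_X)$. An element of $kMe_X$ lies in $K_X$ if and only if it annihilates all these modules $U^\sharp$.

Dually, $S'_X=e_XkM/K'_X$ is a $\Gamma_X$-$kM$-bimodule with $DU\otimes_{\Gamma_X}S'_X\cong D(U^\sharp)$.
\end{Prop}
\begin{proof}
If $r\in e_XM$ and $\ell\in Me_X$ satisfy $r\ell\in G_X$, then $r\in R_X$ and $\ell\in L_X$. Hence
\[K_X=\{a\in kMe_X\mid \rho_X(e_Xma)=0\text{ for all }m\in M\}.\]
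The map $a\mapsto a\otimes1$ takes $kMe_X$ onto $\Delta(\Gamma_X)$. Its restriction to $k[e_XMe_X]$ becomes $\rho_X$ when $e_X\Delta(\Gamma_X)$ is identified with $\Gamma_X$. So $K_X$ is the kernel of $kMe_X\to\Gamma_X^\sharp$, and $S_X\cong\Gamma_X^\sharp$. By functoriality $\Gamma_X$ acts on the right, and this action is induced by right multiplication by $G_X$.

A simple module $U$ is isomorphic to $\Gamma_X\varepsilon$ for an idempotent $\varepsilon\in\Gamma_X$. By additivity, $U^\sharp\cong S_X\varepsilon\cong S_X\otimes_{\Gamma_X}U$. In particular, $S_X$ is a direct sum of the modules $U^\sharp$, each of which occurs. Since $e_XS_X$ is spanned by the image of $G_X$, we have $aS_X=(a+K_X)\Gamma_X$ for $a\in kMe_X$. Thus $a$ annihilates $S_X$ exactly when $a\in K_X$. The last assertion follows by symmetry.
\end{proof}

\section{The quiver for special classes of monoids}\label{special}

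We collect here the results for three families of monoids. The first two theorems are proved in Section~\ref{general}, and the results on $\T_n$ in Section~\ref{transformations}.

\subsection{Monoids with basic algebras}
In characteristic zero, a monoid with a split basic algebra is rectangular~\cite{AMSV}. This fails in characteristic $p$, so the following theorem goes beyond~\cite{MS}.

Suppose that $kM$ is split basic. Let $P_X$ be the intersection of the kernels of the homomorphisms $G_X\to k^\times$. We shall see that $e_XL_X=G_X=R_Xe_X$. For $\ell,\ell'\in L_X$, write $\ell\sim\ell'$ if $e_X\ell P_X=e_X\ell'P_X$. For $r,r'\in R_Y$, write $r\approx r'$ if $P_Yre_Y=P_Yr'e_Y$.

\begin{Thm}\label{basic}
Let $kM$ be split basic, with $k$ of any characteristic, and let $X,Y\in\mathscr U(M)$. Let $Z$ be spanned by $\Irrm(X,Y)$ and the differences $z-z'$ of elements of $e_YMe_X$ such that $z\sim z'$ in $L_X$ or $z\approx z'$ in $R_Y$. Let $B$ be spanned by the elements
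\[[x\ell]-[x\ell'],\qquad [ry]-[r'y],\qquad [r\ell]-[r\ell']-[r'\ell]+[r'\ell'],\]
where $x\in I'_Y$, $y\in I_X$, $\ell\sim\ell'$ in $L_X$ and $r\approx r'$ in $R_Y$. Then $B\subseteq Z$ are $G_Y\times G_X$-modules. The arrows from $U\in\Irr(G_X)$ to $V\in\Irr(G_Y)$ are counted by the multiplicity of $V\otimes_kU^*$ in $Z/B$.
\end{Thm}

\begin{Example}
Let $k$ have characteristic $p$ and let $G=\langle g\rangle$ have order $p$. Let $X$ be the Rees matrix semigroup over $G$ with sandwich matrix $\left(\begin{smallmatrix}1&1\\1&g\end{smallmatrix}\right)$, and let $M=X\cup\{1\}$. There are two simple modules, both one-dimensional, but $M$ is not rectangular. For $Y=X$, we have $Z=\rad(kG)$, and $B$ contains $1-1-1+g=g-1$. Hence $B=Z$ and there is no loop at the trivial module, although $Q(kG)$ has one. For rectangular monoids, in contrast, every extension over a maximal subgroup survives in the monoid~\cite[Section~7]{MS}.
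\end{Example}

\subsection{Monoids with invertible sandwich matrices}
In a block group, each sandwich matrix can be taken to be an identity matrix. Examples are $\mathscr J$-trivial monoids, monoids with commuting idempotents, power monoids of groups and monoids of Hall relations. Block groups in good characteristic are covered by~\cite{MSER}.

\begin{Thm}\label{invertible}
Let $k$ be any field. Suppose that the sandwich matrices of $X$ and $Y$ are invertible over $kG_X$ and $kG_Y$, and let $U\in\Irr(G_X)$, $V\in\Irr(G_Y)$. If $X\neq Y$, then
\[\Ext^1_{kM}(U^\sharp,V^\sharp)\cong\Hom_{k[G_Y\times G_X]}(k\Irrm(X,Y),V\otimes_kU^*).\]
If $X=Y$, the same holds with an extra summand $\Ext^1_{kG_X}(U,V)$ on the right.
\end{Thm}

\subsection{The full transformation monoid}
Let $\T_n$ be the monoid of all self-maps of $[n]=\{1,\ldots,n\}$, acting on the left. Its maximal subgroups are the symmetric groups $\Sy_r$ with $1\leq r\leq n$, one for each rank, so every field is a splitting field. We write $\sgn_r$ for the sign module, which is trivial in characteristic $2$.

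Let $V$ be a $k\Sy_r$-module. Embed $\Sy_{r-1}\times\Sy_2$ in $\Sy_{r+1}$, with $\Sy_2$ permuting $\{r,r+1\}$. Let it act on $V$ through the first factor. Let $t_i=(i\ r)$ for $i<r$, and $t_r=1$. Define $C(V)$ to be the cokernel of the homomorphism
\begin{equation}\label{theta}
\theta_V\colon\Ind_{\Sy_r}^{\Sy_{r+1}}V\longrightarrow\Ind_{\Sy_{r-1}\times\Sy_2}^{\Sy_{r+1}}V,\qquad g\otimes v\longmapsto\sum_{i=1}^rgt_i\otimes t_iv.
\end{equation}
Call $V$ \emph{exceptional} if $k$ has characteristic $2$, the rank $r\geq3$ is odd, and $V$ is the simple module $D^{(r-1,1)}$ of vectors in $k^r$ with coordinate sum zero.

\begin{Thm}\label{Tnquiver}
Let $k$ be any field, let $1\leq m,r\leq n$, and let $U\in\Irr(\Sy_m)$, $V\in\Irr(\Sy_r)$. The number of arrows from $U$ to $V$ in $Q(k\T_n)$ is as follows.
\begin{enumerate}
\item If $m<r$, it is $1$ when $r=m+1$, $U=\sgn_m$ and $V=\sgn_r$. Otherwise it is $0$.
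\item If $m=r$, it is $0$ when $U=\sgn_m$ and $m<n$. Otherwise it is $\dim\Ext^1_{k\Sy_r}(U,V)$.
\item If $m=r+1$, it is $0$ when $U$ is trivial, $V$ is exceptional and $m<n$. Otherwise it is $\dim\Hom_{k\Sy_m}(U,C(V))$.
\item If $m=r+2$, it is $1$ when $U$ is trivial and one of the following holds:
\begin{itemize}
\item the characteristic is not $2$, $r\geq2$ and $V$ is trivial;
\item $V$ is exceptional.
\end{itemize}
Otherwise it is $0$.
\item If $m\geq r+3$, it is $0$.
\end{enumerate}
\end{Thm}

For partitions $\lambda\vdash r+1$ and $\mu\vdash r$, let $h(\lambda,\mu)$ be the number of partitions $\nu\vdash r-1$, contained in both $\lambda$ and $\mu$, such that the two boxes of $\lambda/\nu$ lie in different columns. These numbers count the arrows for the partial transformation monoid~\cite{Stein}.

\begin{Cor}\label{Tngood}
Let $k$ have characteristic zero or greater than $n$. The vertices of $Q(k\T_n)$ are the partitions of $1,\ldots,n$, and the following is a complete list of the arrows.
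\begin{enumerate}
\item There is one arrow $(1^r)\to(1^{r+1})$ for each $1\leq r<n$.
\item There is one arrow $(r+2)\to(r)$ for each $2\leq r\leq n-2$.
\item Let $\lambda\vdash r+1$ and $\mu\vdash r$, with $1\leq r<n$ and $\lambda\neq(1^{r+1})$. There are $h(\lambda,\mu)-1$ arrows $\lambda\to\mu$ if $\mu\subseteq\lambda$, and $h(\lambda,\mu)$ otherwise.
\end{enumerate}
\end{Cor}

\begin{Example}
In characteristic zero, $Q(k\T_4)$ has the arrows
\begin{gather*}
(1)\to(1^2)\to(1^3)\to(1^4),\qquad (2,2)\to(3)\to(1^2),\\
(2)\leftarrow(4)\to(2,1)\leftarrow(3,1)\to(1^3),
\end{gather*}
and $(2,1,1)$ is isolated. To obtain $Q(k\T_5)$, add $(1^4)\to(1^5)$ and one arrow to each of the targets listed below.
\[\begin{array}{c|l}
\text{source}&\text{targets}\\ \hline
(5)&(3),\ (3,1)\\
(4,1)&(3,1),\ (2,2),\ (2,1,1)\\
(3,2)&(4),\ (3,1),\ (2,1,1)\\
(3,1,1)&(2,2),\ (2,1,1),\ (1^4)\\
(2,2,1)&(3,1)
\end{array}\]
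Multiple arrows require $\mu$ to have at least three removable boxes. They first appear for $n=7$, where there are two arrows from $(4,2,1)$ to $(3,2,1)$.
\end{Example}

\section{The quiver of a finite monoid}\label{general}

In this section, $M$ is any finite monoid, $k$ is any field and $X,Y\in\mathscr U(M)$.

\subsection{The modules $V_{X,Y}$}

\begin{Def}\label{defV}
Let $Z_{X,Y}=k\Irrm(X,Y)\oplus Z^0_{X,Y}\subseteq k\AIrr(X,Y)$, where
\[Z^0_{X,Y}=\begin{cases}0&\text{if $X$ and $Y$ are incomparable,}\\
N_X\cap k[e_YMe_X]&\text{if }X<Y,\\
N'_Y\cap k[e_YMe_X]&\text{if }Y<X,\\
J_X&\text{if }X=Y.\end{cases}\]
Let $B_{X,Y}$ be the span of the elements
\[[xa],\quad [by],\quad [ba]\qquad(x\in I'_Y,\ y\in I_X,\ a\in N_X,\ b\in N'_Y).\]
Put $V_{X,Y}=Z_{X,Y}/B_{X,Y}$.
\end{Def}

The next proposition shows that the quotient makes sense.

\begin{Prop}\label{VisTor}
The spaces $B_{X,Y}\subseteq Z_{X,Y}$ are sub-bimodules of $k\AIrr(X,Y)$, and $V_{X,Y}\cong\Tor_1^{kM}(S'_Y,S_X)$. In particular, $V_{X,Y}$ is a $\Gamma_Y$-$\Gamma_X$-bimodule.
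\end{Prop}
\begin{proof}
We have bimodules
\[k[I'_YI_X]\subseteq K'_YK_X\subseteq K'_Y\cap K_X\subseteq k[e_YMe_X],\]
the first of which is the kernel of $a\mapsto[a]$. By Lemma~\ref{tor}, it suffices to show that the second and third have images $B_{X,Y}$ and $Z_{X,Y}$. For the second, expand the product $(kI'_Y+N'_Y)(kI_X+N_X)$.

An element of $k[e_YMe_X]$ lies in $K'_Y\cap K_X$ exactly when its component in $kL_X$ lies in $N_X$ and its component in $kR_Y$ lies in $N'_Y$. There is no condition on its component in $k[I'_Y\cap I_X]$, which accounts for $k\Irrm(X,Y)$. The component in $kL_X$ is zero unless $X\leq Y$, and the one in $kR_Y$ is zero unless $Y\leq X$. This settles the cases with $X\neq Y$.

If $X=Y$, both are the component in $kG_X$. For $a\in kG_X$ and $r\in R_X$, we have $\rho_X(ra)=\rho_X(re_X)\rho_X(a)$. As $r=e_X$ is allowed, $N_X\cap kG_X=J_X$. Dually, $N'_X\cap kG_X=J_X$.
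\end{proof}

This brings us to the main theorem.

\begin{Thm}\label{main}
Let $M$ be a finite monoid and $k$ a field. For all $X,Y\in\mathscr U(M)$, $U\in\Irr(G_X)$ and $V\in\Irr(G_Y)$, one has
\[\Ext^1_{kM}(U^\sharp,V^\sharp)\cong\Hom_{k[G_Y\times G_X]}(V_{X,Y},V\otimes_kU^*).\]
Suppose that $k$ is a splitting field for the maximal subgroups of $M$, of any characteristic. Then $V_{X,Y}$ is a semisimple $G_Y\times G_X$-module, and the multiplicity of $V\otimes_kU^*$ in it is the number of arrows from $U$ to $V$ in $Q(kM)$.
\end{Thm}
\begin{proof}
The algebras $\Gamma_X$ and $\Gamma_Y$ are semisimple, so $U\cong\Gamma_X\varepsilon$ and $DV\cong\varepsilon'\Gamma_Y$ for some idempotents $\varepsilon,\varepsilon'$. Propositions~\ref{presentation} and~\ref{VisTor} and the additivity of $\Tor$ give
\begin{align*}
\Tor_1^{kM}(D(V^\sharp),U^\sharp)&\cong\Tor_1^{kM}(\varepsilon'S'_Y,S_X\varepsilon)\cong\varepsilon'V_{X,Y}\varepsilon\\
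&\cong DV\otimes_{kG_Y}V_{X,Y}\otimes_{kG_X}U.
\end{align*}
By \eqref{duality} and adjunction, it follows that
\begin{align*}
\Ext^1_{kM}(U^\sharp,V^\sharp)&\cong\Hom_{kG_Y}(V_{X,Y}\otimes_{kG_X}U,V)\\
&\cong\Hom_{k[G_Y\times G_X]}(V_{X,Y},\Hom_k(U,V)).
\end{align*}
Since $\Hom_k(U,V)\cong V\otimes_kU^*$, this is the first assertion. Over a splitting field, $\Gamma_Y\otimes_k\Gamma_X^{op}$ is a product of matrix algebras over $k$, whose simple modules are the $V\otimes_kU^*$. As $V_{X,Y}$ is a module over this algebra, the second assertion follows.
\end{proof}

\begin{Rmk}
Let $M$ be rectangular and let the characteristic be good. Then $N_X$ is spanned by the elements $(1-e_X)\ell$ with $\ell\in L_X$, and $N'_Y$ by the elements $r(1-e_Y)$ with $r\in R_Y$. The products $ba$ in Definition~\ref{defV} thus give the four-term relations $r(1-e_Y)(1-e_X)\ell$ that appear in~\cite[Section~7]{MS}.
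\end{Rmk}

\begin{Example}
Let $\Pi$ be any matrix of zeros and ones with no zero row or column. Let $X$ be the Rees matrix semigroup with zero over the trivial group with sandwich matrix $\Pi$, and let $M=X\cup\{1\}$. Take $Y=M$. Then $\Irrm(X,Y)=\emptyset$ and $N'_Y=0$. Each nonzero $x\in X$ is a product $\ell r$ with $\ell\in L_X$ and $r\in R_X$, so $[xa]=0$ for $a\in N_X$. Hence $V_{X,Y}=N_X$, and the number of arrows from $X$ to $Y$ is the nullity of $\Pi$ over $k$. Any description of the quiver of all finite monoids must therefore compute such nullities.
\end{Example}

\subsection{Proofs of Theorems~\ref{basic} and~\ref{invertible}}

\begin{proof}[Proof of Theorem~\ref{basic}]
Each $U\in\Irr(G_X)$ is one-dimensional, since $U\cong e_XU^\sharp$. The group $G_X/P_X$ embeds in a product of copies of $k^\times$, so its order is invertible in $k$ and its algebra is semisimple. As $P_X$ acts trivially on every simple module, $\Gamma_X=k[G_X/P_X]$.

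The module $U^\sharp$ is given by a homomorphism $\chi\colon M\to k$ with $\chi(e_X)=1$ that vanishes on $e_XMe_X\setminus G_X$. If $\ell\in L_X$, then $e_X\in M\ell$ and so $\chi(e_X\ell)=\chi(\ell)\neq0$. Thus $e_X\ell\in G_X$. By Proposition~\ref{presentation}, an element $a\in kL_X$ lies in $N_X$ if and only if $\chi(e_Xa)=0$ for all these $\chi$, that is, $e_Xa\in J_X$. So $N_X$ is the kernel of the linear map $kL_X\to k[G_X/P_X]$ induced by $\ell\mapsto e_X\ell P_X$.

It follows that, for any subset $L\subseteq L_X$, the space $N_X\cap kL$ is spanned by the differences of $\sim$-equivalent elements of $L$. The dual statement holds for $N'_Y$. Hence $Z=Z_{X,Y}$ and $B=B_{X,Y}$, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invertible}]
Invertibility gives $N_X=kL_X\cdot J_X$ and $N'_Y=J_Y\cdot kR_Y$. Therefore
\[K'_YK_X=k[I'_YI_X]+(K'_Ye_X)J_X+J_Y(e_YK_X).\]
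Put $W=k\Irrm(X,Y)$. The computation in Proposition~\ref{VisTor} shows that $[K'_Ye_X]=Z_{X,Y}$, unless $X<Y$. If $X<Y$, then $[K'_Ye_X]=W\oplus k[L_X\cap e_YM]$. In this case $k[L_X\cap e_YM]J_X=Z^0_{X,Y}$, because $L_X\cap e_YM$ is a union of $G_X$-orbits. The dual statements hold for $[e_YK_X]$.

Consequently, $V_{X,Y}\cong W/(J_YW+WJ_X)$ if $X\neq Y$, and there is an extra summand $J_X/J_X^2$ if $X=Y$. Every homomorphism $W\to V\otimes_kU^*$ kills $J_YW+WJ_X$. The extra summand contributes $\Ext^1_{kG_X}(U,V)$, by Theorem~\ref{main} applied to the monoid $G_X$.
\end{proof}

\section{The quiver of the full transformation monoid}\label{transformations}

For $\T_n$ it is convenient to divide by the two summands of $K_X=kI_X\oplus N_X$ one after the other. Dividing by $kI_X$ leads to a computation on partition lattices. The effect of $N_X$ is then determined at the end.

\subsection{Functors and compatible families}
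Let $\mathscr F_n$ be the category of non-empty sets with at most $n$ elements and all maps. Every object is a retract of $[n]$. Hence evaluation at $[n]$ is an equivalence from the category of functors from $\mathscr F_n$ to finite dimensional vector spaces to the category of $k\T_n$-modules. We identify the two.

Let $X$ be the ideal of maps of rank at most $m$. Then $k\T_ne_X$ is the functor taking a set $\Omega$ to the span of the maps $[m]\to\Omega$, and $kI_X$ is the span of the non-injective maps. Denote the quotient by $\Delta_m$. For a $k\Sy_r$-module $V$, we have $\Delta(V)=\Delta_r\otimes_{k\Sy_r}V$. If $V$ is simple, then $V^\sharp$ vanishes on sets with fewer than $r$ elements, and $\Delta(V)\to V^\sharp$ is an isomorphism on sets with $r$ elements.

By a \emph{tuple} in $\Omega$ we mean an injection $b\colon[r]\to\Omega$. Choosing orbit representatives for the free action of $\Sy_r$ on tuples, we can write elements of $\Delta(V)(\Omega)$ as sums $\sum b\otimes a(b)$. This identifies $\Delta(V)(\Omega)$ with the space of $V$-valued functions $a$ on tuples satisfying $a(b\sigma)=\sigma\inv a(b)$ for $\sigma\in\Sy_r$. A map $g\colon\Omega\to\Omega'$ acts by
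\begin{equation}\label{action}
(ga)(c)=\sum_{b\,:\,gb=c}a(b).
\end{equation}

For a functor $F$, put $H^i_m(F)=\Ext^i(\Delta_m,F)$. This is a $k\Sy_m$-module. The space $H^0_m(F)$ consists of the elements of $F([m])$ killed by all non-injective maps.

To describe $H^1_m(F)$, we regard a set partition $\pi$ of $[m]$ as the set of its blocks. Write $\pi\leq\pi'$ if $\pi$ refines $\pi'$. Call $\pi$ \emph{proper} if it has fewer than $m$ blocks, and an \emph{atom} if it has $m-1$ blocks. A \emph{compatible family} consists of elements $a_\pi\in F(\pi)$, one for each proper $\pi$, such that $a_\pi$ maps to $a_{\pi'}$ whenever $\pi\leq\pi'$. A non-injective map out of $[m]$ factors uniquely as a projection $[m]\to\pi$, with $\pi$ proper, followed by an injection. So compatible families are the same as homomorphisms $kI_X\to F$. Since $k\T_ne_X$ is projective, we obtain an exact sequence of $k\Sy_m$-modules
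\begin{equation}\label{families}
0\to H^0_m(F)\to F([m])\to\{\text{compatible families}\}\to H^1_m(F)\to0.
\end{equation}

\begin{Lemma}\label{fiveterm}
Let $U\in\Irr(\Sy_m)$ and $V\in\Irr(\Sy_r)$. Then $H^0_m(V^\sharp)=0$ for $m\neq r$, and
\[\Ext^1(\Delta(U),V^\sharp)\cong\begin{cases}0&\text{if }m<r,\\ \Ext^1_{k\Sy_r}(U,V)&\text{if }m=r,\\ \Hom_{k\Sy_m}(U,H^1_m(V^\sharp))&\text{if }m>r.\end{cases}\]
\end{Lemma}
\begin{proof}
The functor $H^0_m$ has the exact left adjoint $\Delta$, and so preserves injectives. The Grothendieck spectral sequence~\cite[Theorem~5.8.3]{Weibel} gives an exact sequence
\begin{multline*}
0\to\Ext^1_{k\Sy_m}(U,H^0_m(F))\to\Ext^1(\Delta(U),F)\\
\to\Hom_{k\Sy_m}(U,H^1_m(F))\to\Ext^2_{k\Sy_m}(U,H^0_m(F)).
\end{multline*}
Take $F=V^\sharp$. If $m\leq r$, all compatible families are zero. So $H^1_m(F)=0$, and $H^0_m(F)=F([m])$ is $0$ for $m<r$ and $V$ for $m=r$. If $m>r$, a nonzero map $\Delta_m\to F$ would be onto, which is impossible since $\Delta_m([r])=0$.
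\end{proof}

\subsection{The simple modules}
The results of this subsection are known: see~\cite{Putcha1,WG,PowellFA} for characteristic zero and~\cite{Li} for arbitrary fields. We include the short proofs. For a $k\Sy_r$-module $V$, let $V^{\sgn}$ be the submodule of vectors on which $\Sy_r$ acts by the sign.

\begin{Lemma}\label{Hzero}
Let $V$ be any $k\Sy_r$-module and let $r<m\leq n$. Then $H^0_m(\Delta(V))=0$ if $m\geq r+2$. If $m=r+1$, it is isomorphic to $V^{\sgn}$, with $\Sy_{r+1}$ acting by the sign.
\end{Lemma}
\begin{proof}
Let $a\in H^0_m(\Delta(V))$. If $m\geq r+2$ and $b$ is a tuple, then merging two points outside $b$ and applying \eqref{action} gives $a(b)=0$.

If $m=r+1$, extend each tuple to a permutation of $[r+1]$. By \eqref{action}, a function $a$ is killed by all projections onto atoms exactly when $a(b\tau)=-a(b)$ for all $b$ and all $\tau=(i\ \,r+1)$. These transpositions generate $\Sy_{r+1}$, so the condition says that $a(b)=\sgn(b)a(1)$. Such a function satisfies $a(b\sigma)=\sigma\inv a(b)$ for all $\sigma\in\Sy_r$ exactly when $a(1)\in V^{\sgn}$.
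\end{proof}

The functor $\Delta(\sgn_r)$ is the exterior power $\Lambda^r\colon\Omega\mapsto\Lambda^r(k\Omega)$. Let $\Lambda^0$ be the constant functor $k$, and let $E_r$ be the image of the simplicial boundary map $\partial\colon\Lambda^r\to\Lambda^{r-1}$. The augmented chain complex of a simplex is exact, so we have exact sequences
\begin{equation}\label{koszul}
0\to E_{r+1}\to\Lambda^r\to E_r\to0\qquad(1\leq r\leq n),
\end{equation}
where $E_{n+1}=0$.

\begin{Prop}\label{Tnsimples}
If $V\in\Irr(\Sy_r)$ and $V\neq\sgn_r$, then $V^\sharp=\Delta(V)$. Moreover, $\sgn_r^\sharp=E_r$.
\end{Prop}
\begin{proof}
Let $V\in\Irr(\Sy_r)$ and let $F$ be a nonzero quotient of $\Delta(V)$. Then $F/\rad F=V^\sharp$, and $\rad F$ vanishes on sets with at most $r$ elements. Suppose that $\rad F\neq0$, and take $m$ least with $(\rad F)([m])\neq0$. Then $m>r$ and $H^0_m(F)\neq0$. Lemma~\ref{Hzero} excludes this for $F=\Delta(V)$ with $V\neq\sgn_r$. It also excludes it for $F=E_r\subseteq\Delta(\sgn_{r-1})$ with $r\geq2$. Finally, $E_1$ is the trivial module.
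\end{proof}

\subsection{The case $m=r+1$}

\begin{Prop}\label{dropone}
Let $V\in\Irr(\Sy_r)$ with $r<n$. Then $H^1_{r+1}(V^\sharp)\cong C(V)$. The kernel of $\theta_V$ is $\sgn_{r+1}$ if $V=\sgn_r$, and is zero otherwise.
\end{Prop}
\begin{proof}
Both $\Delta(V)$ and $V^\sharp$ vanish on the proper partitions of $[r+1]$ that are not atoms, and they agree on atoms. As $\Delta(V)\to V^\sharp$ is onto, \eqref{families} shows that $H^1_{r+1}(V^\sharp)$ is the cokernel of
\[\Delta(V)([r+1])\longrightarrow\bigoplus_{\pi\text{ an atom}}\Delta(V)(\pi).\]
We claim that this map is $\theta_V$. Let $\iota\colon[r]\to[r+1]$ be the inclusion, and let $q_i$ be the projection onto the atom $\pi_i$ with block $\{i,r+1\}$. The source is induced from the $\Sy_r$-module $\iota\otimes V$. The target is induced from the $\Sy_{r-1}\times\Sy_2$-module $\Delta(V)(\pi_r)=q_r\iota\otimes V$. The image of $\iota\otimes v$ has component $q_i\iota\otimes v=t_i(q_r\iota\otimes t_iv)$ at $\pi_i$, and component zero at the other atoms. This agrees with \eqref{theta}. The kernel is $H^0_{r+1}(\Delta(V))$, which is given by Lemma~\ref{Hzero}.
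\end{proof}

\subsection{The case $m\geq r+2$}
Let $V$ be a $k\Sy_r$-module. A tuple in a partition $\pi$ is a sequence $B=(B_1,\ldots,B_r)$ of distinct blocks. The points of $[m]$ that lie in no $B_i$ are called \emph{free}. By \eqref{action}, a family $(a_\pi)$ with values in $\Delta(V)$ is compatible if and only if
\begin{equation}\label{compatible}
a_{\pi'}(B')=\sum_{B\,:\,B_i\subseteq B'_i\text{ for all }i}a_\pi(B)
\end{equation}
for all proper $\pi\leq\pi'$ and all tuples $B'$ in $\pi'$. Call a compatible family \emph{reduced} if $a_\pi(B)=0$ whenever $B$ has at least two free points.

\begin{Lemma}\label{reduced}
If $r+2\leq m\leq n$, then $H^1_m(\Delta(V))$ is isomorphic to the $k\Sy_m$-module of reduced families. It is zero if $m\geq r+3$.
\end{Lemma}
\begin{proof}
For a tuple $b$ in $[m]$, let $\pi_b$ be the proper partition whose only non-singleton block is the complement of $b$. We regard $b$ as a tuple of singleton blocks. The family coming from $a\in\Delta(V)([m])$ satisfies $a_{\pi_b}(b)=a(b)$. Conversely, for any compatible family, this formula defines an element $a\in\Delta(V)([m])$. Hence each class in $H^1_m(\Delta(V))$ has exactly one representative with $a_{\pi_b}(b)=0$ for all $b$.

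Reduced families have this property. Conversely, suppose that a compatible family has it, and let $B$ be a tuple in $\pi$ whose set $\Omega_0$ of free points has at least two elements. Let $\pi'=\{B_1,\ldots,B_r,\Omega_0\}$, and let $\pi''$ have $\Omega_0$ as its only non-singleton block. Then $\pi\leq\pi'$ and $\pi''\leq\pi'$. Also $\pi''\leq\pi_b$ for every $b\in B_1\times\cdots\times B_r$. Three applications of \eqref{compatible} give
\[a_\pi(B)=a_{\pi'}(B)=\sum_{b\in B_1\times\cdots\times B_r}a_{\pi''}(b)=\sum_{b\in B_1\times\cdots\times B_r}a_{\pi_b}(b)=0.\]
So the family is reduced. Being reduced is invariant under $\Sy_m$, and the first assertion follows.

If $m\geq r+3$, every tuple in an atom has at least two free points. A reduced family then vanishes on all atoms, and hence on all proper partitions.
\end{proof}

\begin{Cor}\label{signvanish}
If $r+2\leq m\leq n$, then $H^1_m(E_r)=0$.
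\end{Cor}
\begin{proof}
A compatible family for the constant functor $E_1$ is constant, as one sees by comparing with the one-block partition. So $H^1_m(E_1)=0$. For $r\geq2$, the sequence \eqref{koszul} gives an exact sequence
\[H^0_m(E_{r-1})\to H^1_m(E_r)\to H^1_m(\Lambda^{r-1}).\]
The first term vanishes by Lemma~\ref{fiveterm}. The last vanishes by Lemma~\ref{reduced}, since $m\geq(r-1)+3$.
\end{proof}

It remains to consider $m=r+2$ and $V\neq\sgn_r$. In characteristic zero, the answer was suggested by Koszul duality and a conjecture of Gadish and Hainaut~\cite[Conjecture~6.7]{GH}. Powell proved that conjecture by computing homology of free Lie algebras, starting from the case $r=3$~\cite{PowellLie}. The following argument also turns on three positions, but it does not use those results and works over any field.

\begin{Prop}\label{droptwo}
Let $V\in\Irr(\Sy_r)$ with $V\neq\sgn_r$ and $r+2\leq n$. If $V$ is trivial or exceptional, then $H^1_{r+2}(\Delta(V))$ is the trivial one-dimensional module. Otherwise it is zero.
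\end{Prop}
\begin{proof}
Note that $r\geq2$ and $V^{\sgn}=0$. We determine the reduced families. Such a family is determined by the values $a_\pi(B)$, where $\pi$ is an atom and $B$ contains its two-element block. Each such $B$ has exactly one free point. Since $\Delta(V)$ vanishes on sets with fewer than $r$ elements, values on the atoms extend to a compatible family exactly when, for each $\pi'$ with $r$ blocks, all atoms below $\pi'$ give the same right hand side in \eqref{compatible}. There are two kinds of partition $\pi'$.

Suppose first that $\pi'$ has a three-element block. The condition then says that $a_\pi(B)$ depends only on the ordered partition $C$ obtained from $B$ by adding the free point to the two-element block. Write $\p(C)$ for this value. Thus $\p$ is a function on ordered partitions of $[r+2]$ into one triple and $r-1$ singletons, with $\p(C\sigma)=\sigma\inv\p(C)$.

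Suppose next that $\pi'$ has two two-element blocks, placed in positions $i$ and $j$. Fix the singletons in the other positions, so that four points remain. For $x$ among these four, let $u(x)$ be the value of $\p$ with the triple in position $i$ and $x$ in position $j$. Let $v(x)$ be the value with $x$ in position $i$ and the triple in position $j$. If the blocks in positions $i$ and $j$ are $\{w,x\}$ and $\{y,z\}$, the condition is
\begin{equation}\label{fourterm}
u(y)+u(z)=v(w)+v(x).
\end{equation}
This must hold for every labelling of the four points. Interchanging $x$ and $y$ and subtracting shows that $u+v$ is constant. Call this constant $s_{ij}$. Substituting back into \eqref{fourterm}, we get
\begin{equation}\label{sij}
u(x)+v(x)=s_{ij},\qquad\sum_xu(x)=\sum_xv(x)=2s_{ij}.
\end{equation}

We claim that $s_{ij}$ does not depend on the singletons in the other $r-2$ positions. There is nothing to prove if $r=2$. Otherwise, choose a third position, and number the three positions $1,2,3$, with $\{i,j\}=\{1,2\}$. Fix the singletons outside them, so that five points remain. For distinct $x,y$ among these five, let $\p_l(x,y)$ be the value of $\p$ with the triple in position $l$ and with $x,y$ in the other two positions, in that order. Let $\alpha(x)$, $\beta(x)$, $\gamma(x)$ be the values of $s_{12}$, $s_{13}$, $s_{23}$ when $x$ occupies position $3$, $2$, $1$, respectively. By \eqref{sij},
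\begin{align*}
\p_1(x,y)+\p_2(x,y)&=\alpha(y),\\
\p_1(y,x)+\p_3(x,y)&=\beta(y),\\
\p_2(x,y)+\p_3(x,y)&=\gamma(x).
\end{align*}
Hence $\p_1(x,y)+\p_1(y,x)=\alpha(y)+\beta(y)-\gamma(x)$. The left hand side is symmetric in $x$ and $y$, so $\alpha+\beta+\gamma$ is constant. Summing the first of the three equations over $y\neq x$ and using \eqref{sij} gives
\[2\beta(x)+2\gamma(x)=\sum_{y\neq x}\alpha(y),\]
so $\alpha+2\beta+2\gamma$ is constant too. Therefore
\[\alpha=2(\alpha+\beta+\gamma)-(\alpha+2\beta+2\gamma)\]
is constant. This shows that $s_{ij}$ is unchanged when one of the $r-2$ singletons is replaced by an unused point. Any two choices of the singletons are connected by such replacements, which proves the claim.

Now $v(x)=(i\ j)u(x)$. So $(1+(i\ j))\p(C)=s_{ij}$ for every $C$ with its triple in position $i$. If $C,C'$ both have their triple in position $i$, it follows that each transposition $(i\ j)$ negates $\p(C)-\p(C')$. For fixed $i$ these transpositions generate $\Sy_r$, and so $\p(C)-\p(C')\in V^{\sgn}=0$.

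Thus $\p(C)=c_i$ depends only on the position $i$ of the triple. In particular, $\Sy_{r+2}$ acts trivially on the reduced families. For a function of this form, equivariance says that $\sigma c_i=c_{\sigma(i)}$, and \eqref{fourterm} says that $2c_i=2c_j$. Taking $c=c_r$, we conclude that
\[H^1_{r+2}(\Delta(V))\cong\{c\in V^{\Sy_{r-1}}\mid 2c\in V^{\Sy_r}\}.\]

If the characteristic is not $2$, this space is $V^{\Sy_r}$ and we are done. In characteristic $2$, the module $V$ is non-trivial and the space is $\Hom_{k\Sy_r}(k^r,V)$. A submodule of $k^r$ containing a non-constant vector contains all vectors of sum zero. So if $r$ is even, the only simple quotient of $k^r$ is trivial. If $r$ is odd, then $k^r=k\oplus D^{(r-1,1)}$. The result follows.
\end{proof}

\subsection{Proofs of Theorem~\ref{Tnquiver} and Corollary~\ref{Tngood}}

\begin{proof}[Proof of Theorem~\ref{Tnquiver}]
Lemma~\ref{fiveterm} and the results that follow it compute $\dim\Ext^1(\Delta(U),V^\sharp)$ in all cases. It is $0$ if $m<r$ or $m\geq r+3$. It is $\dim\Ext^1_{k\Sy_r}(U,V)$ if $m=r$, and $\dim\Hom_{k\Sy_m}(U,C(V))$ if $m=r+1$. If $m=r+2$, it is the number given in~(4). This proves the theorem whenever $U^\sharp=\Delta(U)$.

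By Proposition~\ref{Tnsimples}, we may now assume that $U=\sgn_m$ and $m<n$. Since $E_{m+1}=\rad\Lambda^m$, the sequence \eqref{koszul} gives an exact sequence
\begin{multline}\label{les}
0\to\Hom(E_{m+1},V^\sharp)\to\Ext^1(E_m,V^\sharp)\\
\to\Ext^1(\Lambda^m,V^\sharp)\to\Ext^1(E_{m+1},V^\sharp).
\end{multline}

\begin{Case}
Suppose that $m<r$. Then $\Ext^1(\Lambda^m,V^\sharp)=0$, and \eqref{les} gives~(1).
\end{Case}

\begin{Case}
Suppose that $m=r$. We show that every extension $0\to V^\sharp\to F\to E_m\to0$ splits. Put $W=F([m])$, and let $d\in\{1,2\}$ be the multiplicity of $\sgn_m$ as a composition factor of $W$. Since $F$ vanishes on smaller sets, $W=H^0_m(F)$. So there is a map $\Delta(W)\to F$ that is an isomorphism on $[m]$. It is onto, because no composition factor of $F$ vanishes on $[m]$.

As $\Delta$ is exact, the kernel $K$ of this map has exactly $d$ composition factors, all isomorphic to $E_{m+1}$. Hence $K([m+1])$ is a $d$-dimensional subspace of $H^0_{m+1}(\Delta(W))$. By Lemma~\ref{Hzero}, $\dim W^{\sgn}\geq d$, which forces $W\cong V\oplus\sgn_m$. Thus $F$ is a quotient of $\Delta(V)\oplus\Lambda^m$ without a composition factor $E_{m+1}$. It is therefore a quotient of $V^\sharp\oplus E_m$, and so is semisimple.
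\end{Case}

\begin{Case}
Suppose that $m>r$, but exclude the case where $m=r+1$ and $V$ is exceptional. The first term of \eqref{les} is zero. The sequence \eqref{koszul} for $m+1$ shows that the last term embeds in $\Ext^1(\Lambda^{m+1},V^\sharp)$, because $\Hom(E_{m+2},V^\sharp)=0$. By the first paragraph, this space can be nonzero only if $m+1=r+2$ and $\sgn_{m+1}$ is trivial. Then the characteristic is $2$ and $V$ has to be exceptional, which we excluded. So $\Ext^1(E_m,V^\sharp)\cong\Ext^1(\Lambda^m,V^\sharp)$, as required.
\end{Case}

\begin{Case}
Suppose that $m=r+1$ and $V$ is exceptional. Then the characteristic is $2$ and $r+2\leq n$. We show that every extension $0\to\Delta(V)\to F\to E_{r+1}\to0$ splits.

By Shapiro's lemma, $H^1(\Sy_r,k^r)\cong H^1(\Sy_{r-1},k)$. Since $r\geq3$, this space and $H^1(\Sy_r,k)$ both have dimension one. As $k^r=k\oplus V$, we get $H^1(\Sy_r,V)=0$. Shapiro's lemma then gives $H^1(\Sy_{r+1},\Delta(V)([r+1]))=0$. Therefore the generator $\partial(1\wedge\cdots\wedge(r+1))$ of $E_{r+1}([r+1])$ lifts to an $\Sy_{r+1}$-invariant element $\xi\in F([r+1])$. Transporting it along any bijection, we obtain a well-defined element $\xi_\Omega\in F(\Omega)$ for each set $\Omega$ of size $r+1$.

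If $\pi$ is an atom of $\Omega$, the image of $\xi_\Omega$ lies in $F(\pi)=\Delta(V)(\pi)$. By invariance, its value on a tuple depends only on the position $i$ of the two-element block. Call this value $c_i$. We claim that all the $c_i$ are zero.

Let $\eta\in F([r+2])$ be the sum, over $z\in[r+2]$, of the images of $\xi_{[r+2]\setminus\{z\}}$ under the inclusions. Its image in $E_{r+1}([r+2])$ is $\partial\partial(1\wedge\cdots\wedge(r+2))=0$, so $\eta\in\Delta(V)([r+2])$. Let $q$ be the projection of $[r+2]$ onto the atom $\pi$ with block $\{x,y\}$, and consider $q\eta$. The terms with $z=x$ and $z=y$ are both $\xi_\pi$, and cancel. Any other term lies in $\Delta(V)(\pi)$ and is supported on the tuples omitting $\{z\}$. On such a tuple it takes the value $c_i$, where $i$ is the position of $\{x,y\}$. Thus $q\eta$ vanishes on the tuples omitting $\{x,y\}$, and equals $c_i$ on those having $\{x,y\}$ in position $i$.

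Given a tuple $b$ in $[r+2]$, take $\{x,y\}$ to be its complement. Then $\eta(b)=(q\eta)(b)=0$ by \eqref{action}. So $\eta=0$, and hence every $c_i$ is zero.

It follows that $\xi$ is an invariant element of $H^0_{r+1}(F)$. It defines a map $\Lambda^{r+1}\to F$ lifting $\Lambda^{r+1}\to E_{r+1}$. This map kills the simple submodule $E_{r+2}$, which is not a composition factor of $F$. It therefore induces a splitting.
\end{Case}

These cases cover all the possibilities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Tngood}]
We may assume that $n\geq2$, so that the characteristic is not $2$. The algebras $k\Sy_m$ with $m\leq n$ are semisimple, their simple modules are the Specht modules $S^\lambda$, and the branching and Pieri rules hold as in characteristic zero~\cite{James}. Parts (1), (2), (4) and (5) of Theorem~\ref{Tnquiver} give the first two families of arrows and no others.

For $\lambda\vdash r+1$ and $\mu\vdash r$, we need the multiplicity of $S^\lambda$ in the cokernel of $\theta_{S^\mu}$. Its multiplicity in the target is $h(\lambda,\mu)$. Its multiplicity in the source is $1$ if $\mu\subseteq\lambda$, and $0$ otherwise. If $\lambda\neq(1^{r+1})$, then $S^\lambda$ does not occur in the kernel, by Proposition~\ref{dropone}, and we obtain the third family. If $\lambda=(1^{r+1})$, then $h(\lambda,\mu)=0$ and there are no arrows from $\lambda$ to $\mu$.
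\end{proof}

\end{document}
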